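\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Bag}{\operatorname{Bag}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An $O(\log r/\log\log r)$ Rounding Algorithm\\
for 0-Extension on $K_r$-Minor-Free Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the 0-extension problem we are given an edge-weighted graph, a set of
$k$ terminals, and a metric on the terminals. Every node must be assigned
to a terminal so as to minimize the weighted sum of the distances between
the terminals assigned to adjacent nodes. The metric relaxation of this
problem can be rounded with loss $O(\log k/\log\log k)$. When the graph or
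the metric excludes $K_r$ as a minor, the best known loss is $O(\log r)$.
That bound comes from padded decompositions, for which $\log r$ is optimal.

We give a rounding algorithm with loss $(6+o(1))\ln r/\ln\ln r$. Since every
$k$-point metric excludes $K_{k+1}$, this extends the general bound to all
minor-free metrics, with any number of terminals. The same bound follows
for Lipschitz extension from minor-free metrics into Banach spaces and for
vertex flow sparsifiers of minor-free networks. The bounds are new already
for bounded treewidth and bounded genus.

The main step is a decomposition theorem. At every scale $\delta$, a
$K_r$-minor-free metric has a random partition that keeps each ball of
radius $\delta$ together with probability at least $1/2$, and whose clusters
are each covered by $O(r^3)$ balls of radius only $2^{O(\log^*r)}\delta$.
\end{abstract}

\section{Introduction}

Many relaxations of graph partitioning problems place the nodes of the graph
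in a metric space. Rounding then amounts to cutting the space at random,
and the loss depends on how often short edges are cut. For metrics that
come from minor-free graphs, the usual tool is a random partition into
clusters of small diameter. In this paper we study a problem for which that
tool does not give the best answer.

An instance of the \emph{0-extension problem}~\cite{Kar} consists of a graph
$G=(V,E)$ with edge costs $c_e\ge0$, a set $T\subseteq V$ of $k$
\emph{terminals}, and a metric $D$ on $T$. A \emph{retraction} is a map
$\varphi:V\to T$ that fixes every terminal. We seek a retraction minimizing
\[
  \sum_{uv\in E}c_{uv}\,D(\varphi(u),\varphi(v)).
\]
The uniform metric gives multiway cut. The \emph{metric relaxation} is the
linear program that minimizes $\sum c_{uv}d(u,v)$ over all semimetrics $d$
on $V$ that agree with $D$ on $T$.

C\u{a}linescu, Karloff, and Rabani~\cite{CKR} rounded this relaxation with
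loss $O(\log k)$. Fakcharoenphol, Harrelson, Rao, and Talwar~\cite{FHRT}
reduced the loss to $O(\log k/\log\log k)$. Chen and Zhu~\cite{CZ} recently
proved that, for every $\eps>0$, the integrality gap is
$\Omega(\log^{1-\eps}k)$ for infinitely many $k$, even for the stronger
earthmover relaxation.

The dependence on $k$ disappears when a minor is excluded. Call a finite
metric space \emph{$K_r$-minor-free} if it is a subspace of the shortest-path
metric of an edge-weighted graph with no $K_r$ minor. If $G$ or $D$ is
$K_r$-minor-free, the loss can be bounded by a constant times the
\emph{padding parameter} of $K_r$-minor-free graphs~\cite{CKR,AFH,LN}.
Roughly, this is the least $\beta$ for which there are random partitions
into clusters of diameter $\beta\delta$ that keep each ball of radius
$\delta$ together with constant probability. Klein, Plotkin, and
Rao~\cite{KPR} proved $\beta=O(r^3)$. This was improved to
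$O(r^2)$~\cite{FT}, then to $O(r)$~\cite{AGGNT}, and finally to $O(\log r)$
by Conroy and Filtser~\cite{CF}. Logarithmic bounds had been found earlier
for bounded genus~\cite{LS} and bounded treewidth~\cite{FFI}.

An expander on $r-1$ vertices shows that $\beta=\Omega(\log r)$, so this
approach can go no further. Yet it does not recover the general bound. Every
$k$-point metric is $K_{k+1}$-minor-free, and padding gives only $O(\log k)$
for it. This leaves the question of whether minor-free metrics with many
points really force a loss of order $\log r$.

\subsection{Our results}

We show that they do not. Throughout the paper $r\ge3$.

\begin{theorem}\label{thm:main}
There is a function $\alpha(r)=(6+o(1))\ln r/\ln\ln r$ with the following
property. Let $(X,d)$ be any metric space, and let $T\subseteq X$ be a
nonempty finite $K_r$-minor-free subspace. Then there is a random retraction
$\varphi:X\to T$ such that
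\[
  \E\,d(\varphi(x),\varphi(x'))\le\alpha(r)\,d(x,x')
  \qquad\text{for all }x,x'\in X.
\]
If $X$ is finite and a $K_r$-minor-free graph realizing $T$ is given, then
$\varphi$ can be sampled in expected polynomial time, with a polynomial that
does not depend on $r$.
\end{theorem}

This gives an $\alpha(r)$-approximation for 0-extension when either the graph
or the terminal metric is $K_r$-minor-free. It also improves two related
bounds from $O(\log r)$ to $O(\log r/\log\log r)$: the loss in extending
Banach-valued Lipschitz functions from a minor-free metric~\cite{LN,CF}, and
the quality of vertex flow sparsifiers for minor-free
networks~\cite{EGK,CF}. Graphs of treewidth $w$ exclude $K_{w+2}$, and graphs
of genus $g\ge1$ exclude a clique of order $O(\sqrt g)$. For large $w$ and
$g$ we therefore get $O(\log w/\log\log w)$ and $O(\log g/\log\log g)$.

We prove no new lower bound. By~\cite{CZ}, $\alpha(r)$ cannot be replaced by
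$O(\log^{1-\eps}r)$, and any improvement in its order would also improve the
bound of~\cite{FHRT} for arbitrary metrics. The gap that remains is thus the
gap in the unrestricted problem.

The saving in~\cite{FHRT} comes from choosing a radius at random among about
$\log\log k$ scales. All these scales use the same $k$ centers, so together
they cost only $O(\log k)$. Decompositions of minor-free graphs use new
centers at each scale and may pay $\log r$ at every one. We get around this
by first cutting the space, very cheaply, into clusters that each need only
$O(r^3)$ centers. The cut is found by solving an \emph{interior point}
problem along the root paths of a tree decomposition, with a recursion that
comes from differential privacy~\cite{BNS}.

\paragraph{Presentation overview.}
Section~\ref{sec:geom} derives the applications and splits
Theorem~\ref{thm:main} into a rounding theorem and a decomposition theorem.
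Section~\ref{sec:round} proves the rounding theorem.
Section~\ref{sec:ip} treats interior points, and Section~\ref{sec:part} uses
them to prove the decomposition theorem.

\section{The geometric problem}\label{sec:geom}

All balls are closed. Points at distance zero are identified. In a graph this
contracts edges, which creates no new minor. We assume that graphs are
connected, since components can be treated separately.

\subsection{Stretch}

A \emph{retraction scheme} for $T\subseteq X$ is a family
$(\varphi(x))_{x\in X}$ of $T$-valued random variables on one probability
space, with $\varphi(x)=x$ for $x\in T$. Its \emph{stretch} is
\[
  \sup_{x\ne x'}\frac{\E\,d(\varphi(x),\varphi(x'))}{d(x,x')}.
\]
Theorem~\ref{thm:main} asserts that there is a scheme of stretch at most
$\alpha(r)$. A scheme makes no reference to edge costs, and the applications
follow from it by standard arguments~\cite{CKR,LN,LM,EGK}.

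\begin{corollary}
If $G$ is $K_r$-minor-free, or if $D$ is given by a $K_r$-minor-free graph,
then the metric relaxation has integrality gap at most $\alpha(r)$, and
0-extension has a randomized $\alpha(r)$-approximation algorithm.
\end{corollary}

\begin{proof}
Let $d$ be an optimal solution of the relaxation. In the second case, apply
Theorem~\ref{thm:main} to $(V,d)$ and sum over the edges. In the first case,
give each edge $uv$ length $d(u,v)$ and apply the theorem to the resulting
shortest-path metric. This metric equals $d$ on edges and is at least $D$ on
terminals.
\end{proof}

\begin{corollary}
Let $T$ be a finite $K_r$-minor-free subspace of a metric space $X$. Every
$1$-Lipschitz map $f$ from $T$ to a Banach space has an
$\alpha(r)$-Lipschitz extension to $X$, depending linearly on $f$.
\end{corollary}

\begin{proof}
Take $x\mapsto\E f(\varphi(x))$.
\end{proof}

Now regard the $c_e$ as positive capacities. A capacitated graph $H$ on the
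vertex set $T$ is a \emph{flow sparsifier of quality $q$} if every demand
between terminals that is routable in $G$ is routable in $H$, and every demand
routable in $H$ is routable in $G$ with congestion $q$. A retraction $\varphi$
defines a graph $H_\varphi$ on $T$ by identifying each $v$ with $\varphi(v)$.

\begin{corollary}
If $G$ is $K_r$-minor-free, then some convex combination of the graphs
$H_\varphi$ is a flow sparsifier of quality $\alpha(r)$.
\end{corollary}

\begin{proof}
For lengths $\ell\ge0$ with $\sum c_e\ell_e=1$, let $d_\ell$ be the
shortest-path distance, and put
$p(\varphi,\ell)=\sum c_{uv}d_\ell(\varphi(u),\varphi(v))$.
Theorem~\ref{thm:main} gives $\min_\varphi p(\varphi,\ell)\le\alpha(r)$ for
positive $\ell$, and continuity gives it for all $\ell$. Since $p$ is concave
in $\ell$, the minimax theorem yields one distribution with
$\E\,p(\varphi,\ell)\le\alpha(r)$ for all $\ell$. Let $H=\E H_\varphi$. By
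duality for concurrent flow, the capacities of $H$, viewed as demands, can be
routed in $G$ with congestion $\alpha(r)$. Conversely, a demand routable in
$G$ is routable in each $H_\varphi$, and hence in $H$.
\end{proof}

\subsection{Partitions with few centers}

We say that a finite metric space $T$ has \emph{$(N,\gamma)$-partitions} if,
for every $\delta>0$, there is a random partition of $T$ into clusters with
two properties.
\begin{itemize}
\item[(P1)] For each $v\in T$, the ball of radius $\delta$ about $v$ lies in
  one cluster with probability at least $1/2$.
\item[(P2)] Each cluster $P$ has a set $Z_P\subseteq P$ of at most $N$
  \emph{centers} such that every point of $P$ is within $\gamma\delta$ of
  $Z_P$.
\end{itemize}
The case $N=1$ is a padded decomposition, so for $K_r$-minor-free metrics it
requires $\gamma=\Omega(\log r)$. Allowing polynomially many centers makes
$\gamma$ almost constant.

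\begin{theorem}\label{thm:part}
Every $K_r$-minor-free metric has $(N,\gamma)$-partitions with $N=r^2(r+4)$
and $\gamma=2^{O(\log^*r)}$.
\end{theorem}

This is a good trade, because the two parameters enter the stretch
additively and $N$ appears only inside a logarithm.

\begin{theorem}\label{thm:round}
Suppose that $T$ has $(N,\gamma)$-partitions, where $\gamma\ge1$. For every
metric space $X\supseteq T$ and every $\Lambda\ge2$, there is a retraction
scheme of stretch at most
\[
  188\,\gamma\Lambda+\frac{2(1+\ln N)}{\ln\Lambda}.
\]
\end{theorem}

To deduce Theorem~\ref{thm:main}, take
$\Lambda=\max\{2,\ \ln r/(\gamma(\ln\ln r)^2)\}$. The first term is then
$o(\ln r/\ln\ln r)$. Also $\ln\Lambda=(1-o(1))\ln\ln r$ and
$\ln N=(3+o(1))\ln r$, so the second term is $(6+o(1))\ln r/\ln\ln r$. The
running time is treated in Section~\ref{sec:time}.

\subsection{Buffered cop decompositions}

We use the excluded minor only through a theorem of Chang, Conroy, Le,
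Milenkovi\'c, Solomon, and Than~\cite{CCL}, which refines the cop
decomposition of~\cite{AGGNT}.

Consider a partition of the vertices of a graph into nonempty sets, called
\emph{supernodes}, which form the nodes of a rooted tree. A supernode counts
as its own ancestor and descendant. The \emph{domain} $\dom(t)$ is the
subgraph induced by the union of the descendants of $t$. For $y\in\dom(t)$,
let $d_t(y)$ be the distance from $y$ to the set $t$, measured inside
$\dom(t)$. Let $\Bag(t)$ consist of $t$ and all supernodes outside $\dom(t)$
that are joined to $\dom(t)$ by an edge.

\begin{theorem}[\cite{CCL}]\label{thm:cop}
For every edge-weighted $K_r$-minor-free graph and every $\rho>0$, there is a
rooted tree of supernodes such that the following hold for every supernode
$t$.
\begin{itemize}
\item[(C1)] $\Bag(t)$ has at most $r$ members, all of them ancestors of $t$.
\item[(C2)] The supernode $t$ contains a \emph{skeleton}, which is a union of
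  at most $r$ shortest paths of $\dom(t)$ that start at a common root. Every
  vertex of $t$ is within distance $\rho$ of the skeleton inside $t$.
\item[(C3)] If $s$ is an ancestor of $t$ and $s\notin\Bag(t)$, then
  $d_s(y)\ge\rho/r$ for every $y\in\dom(t)$.
\end{itemize}
\end{theorem}

This is a slightly weakened statement of the existence of a
$(\rho,\rho/r,r-1)$-buffered cop decomposition. The construction
in~\cite{CCL} takes polynomial time. By (C1), an edge that leaves $\dom(t)$
ends in a proper ancestor of $t$. This has the following consequence.

\begin{fact}\label{fact:top}
Let $Q$ be a connected set of vertices, and let $t$ be a supernode of least
depth that meets $Q$. Then $Q\subseteq\dom(t)$. We call $t$ the \emph{top} of
$Q$.
\end{fact}

\section{Rounding with few centers}\label{sec:round}

In this section we prove Theorem~\ref{thm:round}. The scheme is assembled
from known parts. Its first two steps pass from partitions of $T$ to the
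surrounding space, in the manner of~\cite{CKR,LN}. Its last step is the
rounding of~\cite{CKR} with the random scale of~\cite{FHRT}.

\subsection{The scheme}

Write $a(x)=d(x,T)$. Terminals are mapped to themselves. Every other point
$x$ chooses a scale, then a cluster, and then a center. The random choices
below are independent of one another and are shared by all points.

\medskip\noindent\textbf{Scale:}
Choose $U$ uniformly in $[0,1)$. Let $\delta(x)$ be the number of the form
$2^{j+U}$, $j\in\mathbb Z$, that lies in $[a(x),2a(x))$.

\medskip\noindent\textbf{Cluster:}
For each scale $\delta$, run a sequence of independent trials. A trial draws
a partition of $T$ satisfying (P1) and (P2) with parameter $3\delta$, and a
threshold $\theta$ uniform in $(0,\delta)$. The \emph{margin} $\mu(x)$ is the
difference between the two smallest distances from $x$ to the clusters, or
$\infty$ if there is only one cluster. The trial \emph{succeeds} for $x$ if
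$\mu(x)>\theta$. The point $x$ joins its nearest cluster in the first trial
of scale $\delta(x)$ that succeeds for it.

\medskip\noindent\textbf{Center:}
Choose $U'$ uniformly in $[0,1]$, and choose a uniformly random ordering of
$T$. If $x$ has scale $\delta$ and has joined $P$, let $\varphi(x)$ be the
first point of $Z_P$ within distance $R=4\gamma\delta\Lambda^{U'}$ of $x$.

\subsection{Analysis}

\begin{fact}\label{fact:basic}
Each trial of scale $\delta(x)$ succeeds for $x$ with probability at least
$1/2$. Almost surely, $\varphi(x)$ is defined and
$d(x,\varphi(x))\le8\gamma\Lambda\,a(x)$.
\end{fact}

\begin{proof}
Let $\delta=\delta(x)$, and let $v$ be a terminal nearest to $x$, so that
$d(x,v)\le\delta$. If the ball of radius $3\delta$ about $v$ lies in one
cluster, then all other clusters are farther than $2\delta$ from $x$, and the
trial succeeds. The cluster $P$ that $x$ joins contains $v$, so
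$d(x,Z_P)\le\delta+3\gamma\delta\le R$. Finally,
$R\le4\gamma\Lambda\delta\le8\gamma\Lambda\,a(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Fix $x\ne x'$. Put $\eps=d(x,x')$ and $a=\max\{a(x),a(x')\}$. By
Fact~\ref{fact:basic},
\begin{equation}\label{eq:crude}
  d(\varphi(x),\varphi(x'))\le\eps+16\gamma\Lambda a .
\end{equation}
This suffices if $a\le2\eps$. So assume $a>2\eps$. Then $a(x),a(x')\ge a/2$,
and the right side of~(\ref{eq:crude}) is at most $17\gamma\Lambda a$. We
consider the three steps in turn.

First, the two scales differ with probability at most
$|\log_2a(x)-\log_2a(x')|\le3\eps/a$.

Next, suppose both points have scale $\delta$, so that $\delta\ge a$. Call a
trial \emph{bad} if it succeeds for at least one of the points but does not
succeed for both with the same nearest cluster. If $\mu(x)>\theta+2\eps$, then
the trial succeeds for both with the same cluster, and likewise with $x'$ in
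place of $x$. Thus a bad trial has $\theta$ in one of two intervals of length
$2\eps$, which happens with probability at most $4\eps/\delta$. A trial
succeeds for one of the points with probability at least $1/2$. Hence the
first such trial is bad with probability at most $8\eps/\delta\le8\eps/a$.

These two events contribute at most
$(11\eps/a)\cdot17\gamma\Lambda a=187\gamma\Lambda\eps$ to the expected
distance.

Finally, condition on the first two steps, and suppose both points have the
same scale and have joined the same cluster $P$. Number its centers
$z_1,z_2,\dots$ so that $b_j=\min\{d(x,z_j),d(x',z_j)\}$ is nondecreasing. Let
$z_j$ be the first center in the random ordering with $b_j\le R$. It precedes
$z_1,\dots,z_{j-1}$. If $\varphi(x)\ne\varphi(x')$, then $z_j$ is within $R$
of only one of the two points, so $b_j\le R<b_j+\eps$. For a fixed $j$, the
center $z_j$ precedes $z_1,\dots,z_{j-1}$ with probability $1/j$,
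independently of $R$. The density of $R$ is $1/(R\ln\Lambda)$ on its range,
and $d(\varphi(x),\varphi(x'))\le\eps+2R$. The conditional expected distance
is therefore at most
\[
  \eps+\sum_{j=1}^{|Z_P|}\frac1j\int_{b_j}^{b_j+\eps}
       \frac{2R}{R\ln\Lambda}\,dR
  \ \le\ \eps+\frac{2(1+\ln N)}{\ln\Lambda}\,\eps .
\]
Adding the contributions proves the theorem.
\end{proof}

\section{Stable interior points}\label{sec:ip}

Let $\cF_n$ be the set of nondecreasing functions
$F:\{0,\dots,n\}\to[0,1]$ with $F(0)=0$ and $F(n)=1$. An index
$i\in\{1,\dots,n\}$ is \emph{interior} for $F$ if
\[
  F(i)>0\qquad\text{and}\qquad F(i-1)<1.
\]
We need to select an interior index in a way that is stable under small
uniform perturbations of $F$. A random quantile can change with probability
of order $n\eps$ under a perturbation of size $\eps$. A recursion on the scale
at which $F$ is concentrated does much better. The recursion is that of
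Beimel, Nissim, and Stemmer~\cite{BNS}, and a related one gives replicable
medians~\cite{ILPS}. We prove the form that we need.

Define $\kappa(n)=4$ for $n\le3$, and
$\kappa(n)=12\,\kappa(\lceil\log_2n\rceil+1)+72$ for $n\ge4$. This function is
nondecreasing, and $\kappa(n)=2^{O(\log^*n)}$.

\begin{lemma}\label{lem:ip}
There is a random map $I:\cF_n\to\{1,\dots,n\}$ such that $I(F)$ is always
interior for $F$, and the following holds. For each $F\in\cF_n$ and $\eps>0$,
with probability at least $1-\kappa(n)\eps$ the map $I$ is constant on
$\{F'\in\cF_n:\|F'-F\|_\infty\le\eps\}$.
\end{lemma}

\begin{proof}
For $n\le3$, choose $\theta$ uniformly in $(0,1)$ and let
$I(F)=\min\{i:F(i)\ge\theta\}$. This index is interior. It can change only if
$\theta$ is within $\eps$ of one of $F(1),\dots,F(n-1)$, which has probability
at most $4\eps$.

Let $n\ge4$ and $L=\lceil\log_2n\rceil$, so that $L+1<n$. Let $I'$ be the map
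for $\cF_{L+1}$ given by induction. Independently, choose $\theta$ uniformly
in $(0,1/12)$.

Extend $F$ by the value $1$ up to $2^L$. For $1\le j\le L+1$, the
\emph{blocks} of level $j$ are the dyadic intervals
$(p,q]\subseteq(0,2^L]$ of length $2^{j-1}$. The \emph{mass} of a block is
$F(q)-F(p)$. Let $M(j)$ be the largest mass of a block of level $j$, with
$M(0)=0$, and put
\[
  \widehat F(j)=\min\{1,\max\{0,\,6M(j)-4\}\}.
\]
Then $\widehat F\in\cF_{L+1}$. Let $j=I'(\widehat F)$. Since $j$ is interior
for $\widehat F$,
\[
  M(j)>2/3\qquad\text{and}\qquad M(j-1)<5/6.
\]
Let $(p,q]$ be the unique block of level $j$ with mass greater than $2/3$.

If $j=1$, set $I(F)=q$. This is interior because $F(q)>F(q-1)$. If $j>1$, let
$I(F)$ be the first index $i$ among $p$, $(p+q)/2$, $q$ with
$\min\{F(i),1-F(i)\}\ge\theta$. Such an index has $0<F(i)<1$, so it is
interior. To see that one exists, suppose each of the three values of $F$ is
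below $1/12$ or above $11/12$. The first is below $1/3$ and the last is above
$2/3$. Hence one half of the block has mass greater than $5/6$, contradicting
$M(j-1)<5/6$.

For stability we may assume $\eps\le1/72$. Let $\|F'-F\|_\infty\le\eps$. Each
mass changes by at most $2\eps$, so
$\|\widehat{F'}-\widehat F\|_\infty\le12\eps$. Outside an event of probability
$12\kappa(L+1)\eps$, all such $F'$ therefore choose the same level $j$. They
then choose the same block, since any other block of that level has $F'$-mass
less than $1/3+2\eps<2/3$. They also agree on the three tests, unless $\theta$
is within $\eps$ of one of the three numbers $\min\{F(i),1-F(i)\}$. This last
event has probability at most $3\cdot2\eps\cdot12=72\eps$.
\end{proof}

\section{Partitioning a minor-free graph}\label{sec:part}

We now prove Theorem~\ref{thm:part}. Let $G=(V,E)$ be a $K_r$-minor-free graph
with edge lengths that realizes the metric on $T\subseteq V$. Fix $\delta>0$,
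and set
\begin{equation}\label{eq:par}
  m=r^{2r+1},\qquad W=6m,\qquad n=W^m,\qquad \rho=24\,\kappa(n)\,\delta .
\end{equation}
Although $n$ is doubly exponential, $\log^*n=\log^*r+O(1)$, so
$\rho=2^{O(\log^*r)}\delta$. Note also that $\rho\ge96\delta$. Apply
Theorem~\ref{thm:cop} with this $\rho$.

The idea is as follows. Walk down the tree toward a vertex $y$, and record
the distance from $y$ to the supernodes passed so far. This sequence is
nonincreasing, and nearby vertices have uniformly close sequences. Once it has
dropped below $\rho$, the vertex $y$ is close to the current bag. If we stop
before it reaches zero, then the neighborhood of $y$ has not yet been split
among subtrees. So we want an interior point of the sequence. The tree may be
arbitrarily deep, however, and we must first replace depth by a number between
$1$ and $n$.

\subsection{Numbering the supernodes}

For a supernode $t$, define its set of \emph{nearby ancestors}
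\[
  A(t)=\{s:\ s\text{ is an ancestor of }t,\text{ and }d_s(y)\le\rho
        \text{ for some }y\in\dom(t)\}.
\]
Clearly $t\in A(t)$. Since domains are nested,
\begin{equation}\label{eq:her}
  \text{if }s,u\in A(t)\text{ and }s\text{ is an ancestor of }u,
  \text{ then }s\in A(u).
\end{equation}
The buffer property bounds the size of these sets. Counts of this kind appear
in~\cite{CCL,CF}, and a crude one is enough for us.

\begin{lemma}\label{lem:count}
$|A(t)|\le m$ for every supernode $t$.
\end{lemma}

\begin{proof}
Let $s\in A(t)$. Let $\pi$ be a path in $\dom(s)$, of length at most $\rho$,
from a vertex $y_0\in\dom(t)$ to $s$. Put $t_0=t$. As long as $t_j\ne s$, let
$y_{j+1}$ be the first vertex of $\pi$ outside $\dom(t_j)$, and let $t_{j+1}$
be its supernode. Then $t_{j+1}$ lies in $\Bag(t_j)$, is a proper ancestor of
$t_j$, and is a descendant of $s$. So the sequence ends at $s$. The part of
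$\pi$ up to $y_j$ lies in $\dom(t_j)$.

Take a shortest subsequence $t=u_0,u_1,\dots,u_q=s$ of $(t_j)$ with
$u_{i+1}\in\Bag(u_i)$ for all $i$. By minimality, $u_{i+2}\notin\Bag(u_i)$.
Consider the part of $\pi$ between the vertices $y_j$ that correspond to $u_i$
and $u_{i+2}$. It runs from $\dom(u_i)$ to $u_{i+2}$ inside $\dom(u_{i+2})$,
so by (C3) it has length at least $\rho/r$. Hence $\lfloor q/2\rfloor\le r$.
Thus $s$ is reached from $t$ in at most $2r+1$ steps, each from a supernode to
a member of its bag. A bag has at most $r$ members and contains its own
supernode, so at most $r^{2r+1}$ supernodes can be reached in this way.
\end{proof}

The next lemma uses repeated layering of a chordal graph, the method behind
the fractional treedepth-fragility bounds of Dvo\v{r}\'ak and
Sereni~\cite{DS}.

\begin{lemma}\label{lem:number}
There is a random assignment of numbers $\lambda(t)\in\{1,\dots,n\}$ to some
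of the supernodes such that
\begin{itemize}
\item[(1)] each supernode is left unnumbered with probability at most $1/6$;
\item[(2)] if $s\in A(t)\setminus\{t\}$ and both $s$ and $t$ are numbered,
  then $\lambda(s)<\lambda(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove a more general statement by induction on $j$. Suppose each $t$ has a
set $A(t)$ of at most $j$ ancestors, with $t\in A(t)$, and suppose
that~(\ref{eq:her}) holds. Then there is a numbering with values in
$\{1,\dots,W^j\}$ that satisfies~(2) and leaves each supernode unnumbered with
probability at most $j/W$. The lemma is the case $j=m$. For $j=1$, give every
supernode the number $1$.

Let $j\ge2$, and let $o(t)$ be the member of $A(t)$ nearest the root. Define
the \emph{layer} of $t$ by $\ell(t)=0$ if $A(t)=\{t\}$, and
$\ell(t)=\ell(o(t))+1$ otherwise. We claim that
\begin{equation}\label{eq:layer}
  \ell(s)\in\{\ell(t)-1,\ \ell(t)\}\qquad\text{for all }s\in A(t).
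\end{equation}
Use induction on the depth of $t$, and let $s\in A(t)\setminus\{t\}$.
By~(\ref{eq:her}) we have $o(t)\in A(s)$. The claim for $s$ then gives
$\ell(t)-1=\ell(o(t))\in\{\ell(s)-1,\ell(s)\}$, which is~(\ref{eq:layer}).

The sets $A'(t)=\{s\in A(t):\ell(s)=\ell(t)\}$ again satisfy~(\ref{eq:her}).
They have at most $j-1$ members, since $A'(t)$ omits $o(t)$ unless
$A(t)=\{t\}$. Let $\lambda'$ be a numbering for them. Choose $\sigma$
uniformly in $\{0,\dots,W-1\}$, and put $b(t)=(\ell(t)+\sigma)\bmod W$. Leave
$t$ unnumbered if $b(t)=0$ or $\lambda'(t)$ is undefined. This has probability
at most $j/W$. Otherwise set
\[
  \lambda(t)=b(t)\,W^{j-1}+\lambda'(t).
\]
Let $s$ and $t$ be as in~(2). If $\ell(s)=\ell(t)$, then $b(s)=b(t)$ and
$\lambda'(s)<\lambda'(t)$. If $\ell(s)=\ell(t)-1$, then $b(s)=b(t)-1$ because
$b(t)\ne0$. In both cases $\lambda(s)<\lambda(t)$.
\end{proof}

\subsection{The partition}

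Draw independently a numbering $\lambda$ from Lemma~\ref{lem:number}, a map
$I$ from Lemma~\ref{lem:ip}, and a shift $\xi$ uniform in $[0,1)$.

\medskip\noindent\textbf{Profiles:}
For a vertex $y$ and $0\le i\le n$, let
\[
  f_y(i)=\min\Bigl(\{\rho\}\cup
    \{d_s(y):\ y\in\dom(s),\ s\text{ is numbered},\ \lambda(s)\le i\}\Bigr).
\]
This is nonincreasing in $i$, and $f_y(0)=\rho$. Call $y$ \emph{active} if
$f_y(n)\le2\delta$. For active $y$, the function
$F_y=\min\{1,\,2-2f_y/\rho\}$ belongs to $\cF_n$, and we call $I(F_y)$ the
\emph{index} of $y$. Since the index is interior, a vertex $y$ of index $i$
satisfies
\begin{equation}\label{eq:int}
  f_y(i)<\rho\qquad\text{and}\qquad f_y(i-1)>\rho/2 .
\end{equation}

\medskip\noindent\textbf{Regions:}
Keep the edges of length at most $\delta$ whose endpoints are active and have
the same index. A \emph{region} is a connected component of the resulting
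graph on the active vertices.

\medskip\noindent\textbf{Clusters:}
For $y\in\dom(u)$, let $h_u(y)$ be the distance inside $\dom(u)$ from $y$ to
the root of the skeleton of $u$. Split each region, with top $t$, according to
the values
\[
  \left\lfloor\frac{h_u(y)}{r\rho}+\xi\right\rfloor,\qquad u\in\Bag(t),
\]
where $\lfloor\infty\rfloor=\infty$. The resulting sets are clusters. Each
inactive vertex forms a cluster by itself.

\subsection{Analysis}

We first verify (P1).

\begin{lemma}\label{lem:pad}
For each vertex $v$, the ball $B$ of radius $\delta$ about $v$ in $G$ lies in
one cluster with probability at least $1/2$.
\end{lemma}

\begin{proof}
Every vertex of $B$ is joined to $v$ by a path in $B$ of length at most
$\delta$. Let $t$ be the top of $B$. It does not depend on the random choices,
so it is numbered with probability at least $5/6$. Fix a numbering in which it
is. We claim that all vertices of $B$ are active, and that
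\begin{equation}\label{eq:close}
  \|f_y-f_v\|_\infty\le2\delta\qquad\text{for all }y\in B.
\end{equation}

Since $B\subseteq\dom(t)$ and $B$ meets $t$, every $y\in B$ has
$d_t(y)\le2\delta$. So $y$ is active, and $f_y(i)\in[0,2\delta]$ for
$i\ge\lambda(t)$.

Now let $i<\lambda(t)$, and let $s$ be a supernode with $y\in\dom(s)$. Both
$s$ and $t$ are ancestors of the supernode of $y$, so they are comparable. If
$s$ is a proper descendant of $t$, then $y$ witnesses that $t\in A(s)$. By
Lemma~\ref{lem:number}, $s$ is unnumbered or $\lambda(s)>\lambda(t)$, so $s$
does not contribute to $f_y(i)$. Thus only ancestors of $t$ contribute. The
domain of such an ancestor $s$ contains $B$, so $d_s(y)\le d_s(v)+\delta$ and
$d_s(v)\le d_s(y)+\delta$. This proves~(\ref{eq:close}).

It follows that $\|F_y-F_v\|_\infty\le4\delta/\rho$ for all $y\in B$. By
Lemma~\ref{lem:ip}, all vertices of $B$ have the same index, except with
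probability at most $4\kappa(n)\delta/\rho=1/6$. When they do, $B$ lies in one
region.

That region is split using at most $r$ functions $h_u$. Each of them is
infinite throughout $B$ or varies by at most $2\delta$ on $B$. So the shift
$\xi$ splits $B$ with probability at most $r\cdot2\delta/(r\rho)\le1/6$. The
three failure probabilities sum to at most $1/2$.
\end{proof}

A region may meet many supernodes, in many branches of the tree, and its
index need not be the number of any nearby supernode. Nevertheless, a single
bag is close to all of it.

\begin{lemma}\label{lem:bag}
Let $Q$ be a region with top $t$. For every $y\in Q$ there is a
$u\in\Bag(t)$ with $d_u(y)<\rho$.
\end{lemma}

\begin{proof}
Let $i$ be the common index of the vertices of $Q$. By~(\ref{eq:int}) there is
a numbered supernode $s$ with $y\in\dom(s)$, $\lambda(s)\le i$, and
$d_s(y)<\rho$. Since also $y\in\dom(t)$, the supernodes $s$ and $t$ are
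comparable. We claim that $s$ is an ancestor of $t$.

Suppose instead that $s$ is a proper descendant of $t$. Then $Q$ has vertices
both inside and outside $\dom(s)$. So it contains an edge $zz'$ of length at
most $\delta$ with $z\notin\dom(s)$ and $z'\in\dom(s)$. By (C1), $z$ lies in a
proper ancestor of $s$. Since $z$ is active, there is a numbered supernode
$s'$ with $z\in\dom(s')$ and $d_{s'}(z)\le2\delta$. This $s'$ is also a proper
ancestor of $s$, and $d_{s'}(z')\le3\delta\le\rho$. Hence $s'\in A(s)$, and
Lemma~\ref{lem:number} gives $\lambda(s')<\lambda(s)\le i$. But then
$f_z(i-1)\le2\delta$, contradicting~(\ref{eq:int}) for $z$. This proves the
claim.

If $s=t$, take $u=t$. Otherwise follow a shortest path in $\dom(s)$ from $y$
to $s$ until it first leaves $\dom(t)$. It enters some $u\in\Bag(t)$. The part
followed so far lies in $\dom(u)$ and has length less than $\rho$.
\end{proof}

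\begin{lemma}\label{lem:cover}
Every cluster is a union of at most $r^2(r+4)$ sets, each of diameter at most
$5\rho$ in $G$.
\end{lemma}

\begin{proof}
This is trivial for an inactive vertex. Let $P$ be a cluster inside a region
with top $t$. By Lemma~\ref{lem:bag} and (C2), for each $y\in P$ we can choose
a supernode $u\in\Bag(t)$, one of the paths of its skeleton, and a vertex
$p(y)$ on that path within distance $2\rho$ of $y$ in $\dom(u)$. There are at
most $r^2$ choices of the supernode and the path. Consider the vertices $y$
that make one fixed choice.

Their values $h_u(y)$ lie in an interval of length $r\rho$. So the values
$h_u(p(y))$ lie in an interval of length $(r+4)\rho$. Divide it into $r+4$
intervals of length $\rho$. The path is a shortest path of $\dom(u)$ from the
root of the skeleton, so $h_u$ measures length along it. If $h_u(p(y))$ and
$h_u(p(y'))$ fall in the same interval, the distance from $y$ to $y'$ is
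therefore at most $2\rho+\rho+2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
Restrict the partition to $T$. Lemma~\ref{lem:pad} gives (P1). For (P2),
choose one terminal from each set of Lemma~\ref{lem:cover} that contains a
terminal. This gives $N=r^2(r+4)$ and
$\gamma=5\rho/\delta=120\,\kappa(n)=2^{O(\log^*r)}$.
\end{proof}

\subsection{Running time}\label{sec:time}

The large numbers in~(\ref{eq:par}) serve only as upper bounds. In the
algorithm we take $m=\min\{r^{2r+1},|V|\}$, for which Lemma~\ref{lem:count}
still holds. The numbering then takes at most $|V|$ rounds of layering, and its
values have polynomially many bits. Only their order matters, so we replace
them by their ranks and take $n=\min\{W^m,|V|\}$. Since $\kappa$ is
nondecreasing, these changes do not increase $\gamma$. The profiles, the map
$I$, the clusters, and the centers can now be computed in polynomial time.

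In the scheme of Section~\ref{sec:round}, at most $|X|$ scales are used. By
Fact~\ref{fact:basic}, each needs $O(\log|X|)$ trials in expectation. This
completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We have shown that the $O(\log k/\log\log k)$ bound for 0-extension remains
true when the number of terminals is replaced by the order of an excluded
clique minor, and that the same holds for Lipschitz extension and flow
sparsifiers. The reason is that, at any one scale, a $K_r$-minor-free metric
can be cut into pieces that each look like a space of $O(r^3)$ points, with a
loss of only $2^{O(\log^*r)}$. We do not know whether this loss in
Theorem~\ref{thm:part} can be made constant while the number of centers stays
polynomial in $r$.

\end{document}
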